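\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\gp}{\mathop{\bigstar}}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
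\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sd}{Sd}

\title{\Large\textbf{Graph product von Neumann algebras with arbitrary states}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graph products of von Neumann algebras with no assumption on the faithful normal states at the vertices. We determine exactly when the subalgebra of one induced subgraph is amenable relative to that of another. We also show that a graph product over a finite join-irreducible graph with at least three vertices is the direct sum of a finite-dimensional algebra and a full factor, and we compute the type and the Connes invariants of this factor. This extends Ueda's theorem on free products, solves a problem of Charlesworth and Jekel, and gives explicit criteria for factoriality and fullness. For infinite graphs, we identify the distinguished factor summand and decide when it is full.
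\end{abstract}

\section*{Introduction}

Graph products were defined for groups by Green \cite{Gr90}, and for operator algebras by M\l otkowski \cite{Ml04} and by Caspers and Fima \cite{CF17}. They combine algebras indexed by the vertices of a graph so that adjacent algebras are in tensor position and non-adjacent ones are free. For free products the basic structural questions have complete answers. Following work of Dykema \cite{Dy93} and others, Ueda \cite{Ue11a} proved that a free product of two nontrivial von Neumann algebras, not both of dimension two, is the direct sum of a finite-dimensional algebra and a full factor of type $\mathrm{II}_1$ or $\mathrm{III}_\lambda$ with $\lambda\ne0$.

For general graphs, Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli, and Nelson \cite{C+24} characterized relative amenability, diffuseness, factoriality, and fullness under the hypothesis
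\begin{equation}\tag{U}\label{U}
\text{for each vertex $v$, the centralizer $M_v^{\varphi_v}$ contains a unitary of state zero,}
\end{equation}
and they left its removal open. This hypothesis excludes, for instance, ergodic states and atoms of weight greater than $1/2$. Without it, Garncarek \cite{Ga16} and Raum and Skalski \cite{RS23} computed the centers of right-angled Hecke von Neumann algebras, which are the graph products of two-dimensional algebras \cite{Ca20}. Charlesworth and Jekel \cite{CJ25} then found all type I factor summands of an arbitrary graph product, and posed the problem of proving an analogue of Ueda's theorem for the diffuse summand. Recently, Garcia Guinto, Giritlioglu, Kumar R., Lee, and Nelson \cite{G+26} obtained irreducibility results for graph products and computed the type in a number of cases; their characterization of factorial centralizers again assumes \eqref{U}.

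In this paper we remove \eqref{U} and solve the problem of Charlesworth and Jekel. Throughout, $\cG=(\cV,\cE)$ is a graph, finite unless stated otherwise, and
\[
(M,\varphi)=\gp_{v\in\cG}(M_v,\varphi_v)
\]
is a graph product of von Neumann algebras with faithful normal states. We assume that $M_v\neq\bC$ for all $v$, which costs nothing because trivial vertices can be deleted. For $U\subseteq\cV$ we write $M_U$ for the algebra generated by the $M_v$ with $v\in U$, so that $M_\varnothing=\bC$.

\begin{introthm}\label{A}
Let $V_1,V_2\subseteq\cV$. Then $M_{V_1}$ is amenable relative to $M_{V_2}$ inside $M$ if and only if both of the following hold:
\begin{enumerate}[(1)]
\item $M_v$ is amenable for every $v\in V_1\setminus V_2$;
\item if $v\in V_1\setminus V_2$ and $w\in V_1\setminus\{v\}$ are not adjacent, then $\dim M_v=\dim M_w=2$, and both $v$ and $w$ are adjacent to every vertex of $V_1\setminus\{v,w\}$.
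\end{enumerate}
\end{introthm}

\noindent In particular, the answer does not depend on the states. It was obtained in \cite{C+24} for traces satisfying \eqref{U}. For non-tracial states satisfying \eqref{U}, the criterion in \cite{C+24} still involves the question of whether $M_v*M_w$ is amenable relative to $M_w$, which Theorem~\ref{A} also settles. We find the largest relatively amenable summand of $M_{V_1}$ in Theorem~\ref{thm:local}, and we remove \eqref{U} from the intertwining criterion of \cite{C+24} in Proposition~\ref{prop:intertwine}.

Call a nonempty set $U\subseteq\cV$ \emph{join-irreducible} if the complement of the subgraph induced by $U$ is connected. The \emph{components} of a set $U$ are its maximal join-irreducible subsets, and $M_U$ is the tensor product of the algebras of its components. A set is \emph{dihedral} if it consists of two non-adjacent vertices carrying two-dimensional algebras. It is \emph{non-elementary} if it is join-irreducible and is neither a singleton nor dihedral. Thus every join-irreducible set with at least three vertices is non-elementary.

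\begin{introthm}\label{B}
Suppose that $\cV$ is non-elementary.
\begin{enumerate}[(1)]
\item $M=M_d\oplus M_c$, where $M_d$ is finite-dimensional (possibly zero) and $M_c$ is a non-amenable full factor.
\item $M_c$ is of type $\mathrm{II}_1$ if every $\varphi_v$ is a trace, and of type $\mathrm{III}_\lambda$ with $0<\lambda\le1$ otherwise. The type is determined by
\[
T(M_c)=\{t\in\bR:\sigma_t^{\varphi_v}=\id\text{ for all }v\in\cV\}.
\]
\item Suppose that the $M_v$ have separable preduals. Then $\tau(M_c)$ is the weakest topology on $\bR$ making all the maps $t\mapsto\sigma_t^{\varphi_v}\in\Aut(M_v)$ continuous. If moreover the $\varphi_v$ are almost periodic, then $\Sd(M_c)$ is the group generated by the eigenvalues of the $\Delta_{\varphi_v}$, and the centralizer of $\varphi|_{M_c}$ is a factor.
\end{enumerate}
\end{introthm}

\noindent For free products this is due to Ueda \cite{Ue11a,Ue11b}, and our proof starts from his results. As a special case, the $\mathrm{II}_1$ summand of an irreducible right-angled Hecke von Neumann algebra with at least three generators is full for every choice of parameters.

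The summand $M_d$ is computed in \cite{CJ25}, so Theorem~\ref{B} leads to an explicit criterion. Put $\kappa_v=1-\max_\rho\Tr(\rho^{-1})^{-1}$, where $\rho$ runs over the density matrices of the (unnormalized) restrictions of $\varphi_v$ to the matrix algebra direct summands of $M_v$. Put $\kappa_v=1$ if there is no such summand. For $U\subseteq\cV$ let
\[
\mathfrak K_U=\sum_{K\subseteq U\text{ a clique}}(-1)^{|K|}\prod_{v\in K}\kappa_v,
\]
where the empty clique contributes $1$.

\begin{introcor}\label{C}
$M$ is a factor (respectively, is full) if and only if every component $C$ of $\cV$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $C=\{v\}$ and $M_v$ is a factor (respectively, is full);
\item $C$ is non-elementary and $\mathfrak K_U\le0$ for some $U\subseteq C$.
\end{enumerate}
\end{introcor}

\noindent Under \eqref{U} one has $\kappa_v\ge1/2$, so $\mathfrak K_U\le0$ for every non-adjacent pair $U$, and we recover the criteria of \cite{C+24}.

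Finally, we drop the finiteness of the graph. Fullness can then fail, and we determine exactly when it does. Let $S(U)$ denote the set of vertices adjacent to every vertex of $U$.

\begin{introthm}\label{D}
Theorem~\ref{A} also holds for infinite graphs. If $\cG$ is infinite and $\cV$ is join-irreducible, then $M=M_a\oplus M_c$, where $M_a$ is amenable (possibly zero) and $M_c$ is a non-amenable factor satisfying Theorem~\ref{B}(2). The factor $M_c$ is full if and only if $M_{S(U)}$ has a minimal projection for some finite set $U\subseteq\cV$.
\end{introthm}

In \cite{C+24}, the unitaries in \eqref{U} are used to build paradoxical decompositions. We instead prove fullness and relative non-amenability together, by induction on the graph. If the diffuse summand of $M_U$ is non-amenable relative to all smaller subgraph algebras, then the bimodule decomposition of \cite{C+24} confines the central sequences of $M$, on that corner, to $M_U\ot M_{S(U)}$. This is an instance of Popa's spectral gap principle \cite{Po08}. To start the induction we use Ueda's theorem and an absorption argument modeled on those of Boutonnet and Carderi \cite{BC15} and Boutonnet and Houdayer \cite{BH18}.

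\tableofcontents

\section{Preliminaries}

\subsection{Graph products and their bimodules}

Graphs are undirected and have no loops, and $v\sim w$ means that $v$ and $w$ are adjacent. We write $S(v)=S(\{v\})$ and $B(U)=U\cup S(U)$, so that $M_{B(U)}=M_U\ot M_{S(U)}$.

A word in $\cV$ is \emph{reduced} if any two occurrences of a letter $v$ are separated by a letter outside $S(v)\cup\{v\}$. The graph product is generated by state-preserving copies of the $M_v$, with adjacent copies commuting, such that $\varphi(x_1\cdots x_n)=0$ whenever $v_1\cdots v_n$ is a nonempty reduced word and $x_k\in M_{v_k}\cap\ker\varphi$.

We use the following facts from \cite{CF17}. The space $L^2(M)=L^2(M,\varphi)$ is an orthogonal sum of tensor products of the spaces $L^2(M_v)\ominus\bC\hat1$ along reduced words, and $\Delta^{it}=\Delta_\varphi^{it}$ acts on each summand as the tensor product of the $\Delta_{\varphi_v}^{it}$. There are $\varphi$-preserving conditional expectations $E_U\colon M\to M_U$, and $E_UE_W=E_{U\cap W}$.

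Let $e_U$ be the projection onto $L^2(M_U)$. For $Y\subseteq U$, the basic construction $\ip{M_U,e_Y}$ is the commutant of the right action $\xi b=Jb^*J\xi$ of $M_Y$ on $L^2(M_U)$. We write $\sigma_t=\sigma_t^\varphi$ and $\|x\|_\varphi=\varphi(x^*x)^{1/2}$.

\begin{prop}[{\cite[Lemmas 3.17 and 5.3, Theorem 5.4]{C+24}}]\label{prop:bimod}
Let $U,W\subseteq\cV$.
\begin{enumerate}[(i)]
\item As an $M_U$-$M_W$-bimodule, $L^2(M)=\bigoplus_{Y\subseteq U\cap W}\cH_Y$, where $\cH_Y$ is a (possibly zero or infinite) multiple of $L^2(M_U)\otimes_{M_Y}L^2(M_W)$.
\item If $W=U$, then $\cH_U=L^2(M_{B(U)})$, and every other $Y$ with $\cH_Y\ne0$ is contained in $S(y)$ for some $y\notin B(U)$.
\item If $y\notin U$, $c\in M_y\cap\ker\varphi$, and $a\in M_U$, then $E_U(c^*ac)=\varphi(c^*c)E_{U\cap S(y)}(a)$.
\end{enumerate}
\end{prop}

Part (ii) is read off from the description of $\cH_Y$ in \cite{C+24}, as follows. Consider the reduced words $w$ that remain reduced when a letter of $U$ is added on the left, and also when a letter of $W$ is added on the right. The bimodule $\cH_Y$ is generated by the tensors along those $w$ for which $Y$ is the set of vertices of $U\cap W$ adjacent to all letters of $w$. Let $W=U$. If all letters of such a word lie in $B(U)$, then none lies in $U$, since the first such letter could be moved to the front. So either $w$ is a word in $S(U)$ and $Y=U$, or $w$ has a letter $y\notin B(U)$ and $Y\subseteq U\cap S(y)\ne U$.

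\subsection{Structural properties of von Neumann algebras}

Amenable means injective. As in \cite{C+24}, $M_{V_1}$ is \emph{amenable relative to $M_{V_2}$ inside $M$} if there is a conditional expectation $\ip{M,e_{V_2}}\to M_{V_1}$ whose restriction to $M$ is normal.

A bounded net $(x_j)$ in a von Neumann algebra $N$ is \emph{centralizing} if $\|[x_j,\psi]\|\to0$ for all $\psi\in N_*$. In that case $[x_j,a]\to0$ strongly for all $a\in N$ \cite[Proposition 2.8]{Co74}. If $F\colon N\to P$ is a normal conditional expectation, then $(F(x_j))$ is centralizing in $P$, as one sees by testing against $\psi\circ F$. The algebra $N$ is \emph{full} if for every centralizing net there is a bounded net of scalars with $x_j-\lambda_j\to0$ strongly. A full algebra is a factor.

The invariant $T(N)$ of a factor is the set of $t$ for which the modular automorphism at time $t$ is inner. For a full factor with separable predual, $\tau(N)$ is the weakest topology making the modular homomorphism $\bR\to\Out(N)$ continuous, and $\Sd(N)$ is the intersection of the point spectra of the modular operators of all almost periodic weights \cite{Co74}.

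We write $z_N$ for the central projection such that $z_NN$ is diffuse and $(1-z_N)N$ is atomic, and we abbreviate $z_{M_U}$ to $z_U$.

\begin{lem}\label{lem:range}
Let $\pi\colon N\to\cB$ be a normal unital $*$-homomorphism and $\Phi\colon\cB\to N$ an $N$-bimodular completely positive map. Then $\Phi(1)$ is central in $N$; let $s$ be its support. If $\cB$ is amenable, then so is $sN$. If $\cB$ is atomic and $\Phi$ is normal, then $sN$ is atomic.
\end{lem}

\begin{proof}
We have $a\Phi(1)=\Phi(\pi(a))=\Phi(1)a$ for $a\in N$. Let $q=1_{[\varepsilon,\infty)}(\Phi(1))$. Then $\pi$ is injective on $qN$, and $T\mapsto\pi((q\Phi(1))^{-1}\Phi(T))$ is a conditional expectation of $\pi(q)\cB\pi(q)$ onto $\pi(qN)$. Amenability passes to the range of a conditional expectation, and atomicity passes to the range of a normal one \cite[Section IV.2.2]{Bl06}. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:mono}
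If $E\colon N\to P$ is a faithful normal conditional expectation, then $z_P\le z_N$. In particular, $z_U\le z_{U'}$ whenever $U\subseteq U'$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:range} to the restriction of $E$ to $(1-z_N)N$. This gives $z_PE(1-z_N)=0$, so $z_P(1-z_N)=0$ by faithfulness.
\end{proof}

\subsection{Free products}

\begin{thm}[Ueda]\label{thm:Ueda}
Let $(N,\psi)=(N_1,\psi_1)*(N_2,\psi_2)$, where $N_1,N_2\ne\bC$ and $\max_k\dim N_k\ge3$.
\begin{enumerate}[(i)]
\item $(1-z_N)N$ is finite-dimensional, and on each of its simple summands one of $N_1,N_2$ acts by scalars.
\item $z_NN$ is a non-amenable full factor, and $T(z_NN)=\{t:\sigma_t^{\psi_1}=\id,\ \sigma_t^{\psi_2}=\id\}$.
\item If the preduals are separable, then $\tau(z_NN)$ is the weakest topology making both maps $t\mapsto\sigma_t^{\psi_k}$ continuous.
\end{enumerate}
\end{thm}

See \cite[Theorem 4.1 and Remark 4.2]{Ue11a} for (i) and (ii), and \cite[Theorem 3.2]{Ue11b} for (iii). The second half of (i) is also contained in \cite[Theorem B]{CJ25}. Ueda proves that centralizing \emph{sequences} are trivial; the passage to nets, which matters only for non-separable preduals, is Lemma~\ref{lem:nets}.

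In the excluded case $\dim N_1=\dim N_2=2$, the algebra $N$ is of type I and $z_NN\cong\mathbb M_2\otimes L^\infty[0,1]$ \cite[Theorem 1.1]{Dy93}. Hence $z_{\{v,w\}}\ne0$ for every pair of distinct non-adjacent vertices.

\section{Strong non-amenability}\label{sec:sna}

In this section we introduce the property that will be carried through the induction, and we show what it implies for the ambient graph product. Finiteness of $\cG$ is used here only through the finiteness of $U$.

\begin{defn}
Let $Y\subseteq U$ and let $p$ be a central projection of $M_U$. We say that $pM_U$ is \emph{strongly non-amenable relative to $M_Y$} if every $M_U$-bimodular completely positive map $\ip{M_U,e_Y}\to pM_U$, normal or not, is zero.
\end{defn}

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $pM_U$ is strongly non-amenable relative to $M_Y$, then it is so relative to $M_{Y'}$ for every $Y'\subseteq Y$.
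\item If $M_Y$ is amenable and $pM_U$ has no nonzero amenable direct summand, then $pM_U$ is strongly non-amenable relative to $M_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $\ip{M_U,e_Y}\subseteq\ip{M_U,e_{Y'}}$ and that a positive map vanishing at $1$ is zero. For (ii), $\ip{M_U,e_Y}$ is the commutant of an amenable algebra and hence is amenable, so Lemma~\ref{lem:range} applies.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $p$ be a central projection of $M_U$, and let $\Phi\colon\ip{M,e_W}\to M$ be completely positive and $M_U$-bimodular.
\begin{enumerate}[(i)]
\item If $pM_U$ is strongly non-amenable relative to $M_{U\cap W}$, then $p\Phi(1)p=0$.
\item If $W=U$ and
\begin{equation}\label{H}
pM_U\text{ is strongly non-amenable relative to }M_{U\cap S(y)}\text{ for every }y\notin B(U),
\end{equation}
then $p\Phi(1-e_{B(U)})p=0$.
\end{enumerate}
\end{lem}

\begin{proof}
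Let $f_Y$ be the projection onto the bimodule $\cH_Y$ of Proposition~\ref{prop:bimod}. Letting $T\in\ip{M_U,e_Y}$ act as $T\otimes1$ on each copy of $L^2(M_U)\otimes_{M_Y}L^2(M_W)$ in $\cH_Y$, and as zero on $\cH_Y^\perp$, gives a normal $M_U$-bimodular $*$-homomorphism
\[
\pi_Y\colon\ip{M_U,e_Y}\to\ip{M,e_W},\qquad\pi_Y(1)=f_Y.
\]
If $pM_U$ is strongly non-amenable relative to $M_Y$, then the map $T\mapsto pE_U(\Phi(\pi_Y(T)))$ is zero. Since $E_U$ is faithful, $p\Phi(f_Y)p=0$.

By Lemma~\ref{lem:basic}(i), this applies to every $Y\subseteq U\cap W$ in case (i), and to every $Y\subsetneq U$ with $f_Y\ne0$ in case (ii). These finitely many projections $f_Y$ add up to $1$ and to $1-e_{B(U)}$, respectively.
\end{proof}

The first consequence is an absorption lemma, which enlarges a strongly non-amenable algebra by one vertex.

\begin{lem}\label{lem:absorb}
Suppose that $\cV=U\sqcup\{y\}$ with $y\notin S(U)$, and put $Y=U\cap S(y)$. Let $z$ be a central projection of $M$ such that $zM$ is a factor. Suppose that $p\le z$ is a nonzero central projection of $M_U$ such that $pM_U$ is strongly non-amenable relative to $M_Y$. Then $zM$ is strongly non-amenable relative to $M_U$.
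\end{lem}

\begin{proof}
Let $\Phi\colon\ip{M,e_U}\to zM$ be completely positive and $M$-bimodular, so that $\Phi(1)=\lambda z$ for a scalar $\lambda$. Since $B(U)=U$, Lemma~\ref{lem:vanish}(ii) shows that $\Phi$ vanishes on the projection $f=p(1-e_U)$. By the Cauchy--Schwarz inequality, $\Phi(fT)=\Phi(Tf)=0$ for all $T$.

Choose a nonzero $c\in M_y\cap\ker\varphi$. Since $p=pe_U+f$ and $e_Uce_U=0$, we get
\[
\lambda\,pcp=\Phi(pcp)=\Phi(pe_Uce_Up)=0.
\]
On the other hand, Proposition~\ref{prop:bimod}(iii) gives
\[
\|pcp\|_\varphi^2=\varphi(pE_U(c^*pc)p)=\|c\|_\varphi^2\,\varphi(E_Y(p)^2)>0.
\]
Hence $\lambda=0$ and $\Phi=0$.
\end{proof}

The second consequence is a spectral gap statement. We allow a twist by the modular group for use in Section~\ref{sec:type}.

\begin{lem}\label{lem:gap}
Let $p$ be a central projection of $M_U$ satisfying \eqref{H}. Let $(x_j)$ be a bounded net in $M$, let $t_j\in\bR$, and suppose that $X_j=x_j\Delta^{it_j}$ satisfies $[X_j,a]\to0$ strongly for all $a\in M_U$. Then $(x_j-E_{B(U)}(x_j))p\to0$ strongly.
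\end{lem}

\begin{proof}
Fix a cofinal ultrafilter $\omega$ on the index set. We have $e_U\ip{M,e_U}e_U=M_Ue_U$, and $\Delta^{it}$ commutes with $e_U$ and normalizes $M_U$. So the weak limit
\[
\Phi(T)e_U=\lim_{j\to\omega}e_UX_j^*TX_je_U
\]
defines a completely positive map $\Phi\colon\ip{M,e_U}\to M_U$. For $a,b\in M_U$ and $\xi,\eta\in L^2(M_U)$,
\[
\ip{\Phi(aTb)\xi,\eta}=\lim_{j\to\omega}\ip{TbX_j\xi,a^*X_j\eta}=\lim_{j\to\omega}\ip{TX_jb\xi,X_ja^*\eta}=\ip{a\Phi(T)b\xi,\eta},
\]
so $\Phi$ is $M_U$-bimodular. As $p$ is central in $M_U$, we have $\Delta^{it}\hat p=\hat p$. Lemma~\ref{lem:vanish}(ii) now gives
\[
0=\ip{\Phi(1-e_{B(U)})\hat p,\hat p}=\lim_{j\to\omega}\|(x_j-E_{B(U)}(x_j))p\|_\varphi^2.
\]
This holds for every $\omega$, and $\|\cdot\|_\varphi$ induces the strong topology on bounded sets.
\end{proof}

\begin{lem}\label{lem:full}
Suppose that $z_UM_U$ is a full factor which is strongly non-amenable relative to $M_Y$ for every $Y\subsetneq U$. Let $q$ be a minimal projection of $M_{S(U)}$, and let $c$ be the central support of $r=z_Uq$ in $M$. Then $cM$ is a full factor.
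\end{lem}

\begin{proof}
Let $(x_j)$ be a centralizing net in $cM$; it is also centralizing in $M$. Define a normal state $\chi$ on $M_{S(U)}$ by $qbq=\chi(b)q$. Then $F=(\id\otimes\chi)\circ E_{B(U)}$ is a normal conditional expectation onto $M_U$, and $qE_{B(U)}(x)q=F(x)q$. The net $(F(x_j)z_U)$ is centralizing in $z_UM_U$, so there is a bounded net of scalars with $(F(x_j)-\lambda_j)z_U\to0$ strongly. Since $z_U$ satisfies \eqref{H}, Lemma~\ref{lem:gap} with $t_j=0$ shows that
\[
(x_j-\lambda_j)r=[x_j,q]r+q(x_j-E_{B(U)}(x_j))r+(F(x_j)-\lambda_j)r\longrightarrow0
\]
strongly. For $a\in M$ it follows that $(x_j-\lambda_j)ar=[x_j,a]r+a(x_j-\lambda_j)r\to0$ strongly. The ranges of the operators $ar$ span a dense subspace of $cL^2(M)$, so $x_j-\lambda_jc\to0$ strongly.
\end{proof}

\section{Factoriality and fullness}

The next theorem contains Theorem~\ref{B}(1), since part (iii) with $Y=\varnothing$ says that the diffuse summand is not amenable. We will repeatedly use that a connected set of vertices in a finite connected graph can be enlarged, one vertex at a time and remaining connected, to the whole graph. Applied to the complement of $\cG$, this shows that if $\cV$ is join-irreducible, then each vertex and each non-adjacent pair lies in a join-irreducible set of any prescribed size between $2$ and $|\cV|$.

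\begin{thm}\label{thm:main}
Let $U\subseteq\cV$ be non-elementary.
\begin{enumerate}[(i)]
\item $(1-z_U)M_U$ is finite-dimensional, and the algebras $(1-z_U)M_v$, $v\in U$, commute with one another.
\item $z_UM_U$ is a full factor.
\item $z_UM_U$ is strongly non-amenable relative to $M_Y$ for every $Y\subsetneq U$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|U|$. The statement involves only $M_U$, so we may assume that $U=\cV$, and we write $z=z_\cV$. By Lemma~\ref{lem:basic}(i), it is enough to prove (iii) for the sets $W=\cV\setminus\{y\}$ with $y\in\cV$.

\medskip
\noindent\textbf{Case 1: $|\cV|\le3$.}
In any non-adjacent pair, one of the two vertices, say $v$, is adjacent to no vertex at all. Then $M=M_v*M_{\cV\setminus\{v\}}$, and the two free factors are not both two-dimensional. Theorem~\ref{thm:Ueda} gives (i) and (ii), and shows that $zM$ is not amenable.

If $M_W$ is amenable, then (iii) follows from Lemma~\ref{lem:basic}(ii). Suppose that it is not. By Lemma~\ref{lem:absorb}, it suffices to find a nonzero central projection $p\le z$ of $M_W$ such that $pM_W$ is strongly non-amenable relative to $M_{W\cap S(y)}$.
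\begin{itemize}
\item If $W\cap S(y)=\varnothing$, let $1-p$ be the unit of the largest amenable direct summand of $M_W$. Atomic algebras are amenable, so $0\ne p\le z_W\le z$ by Lemma~\ref{lem:mono}. Lemma~\ref{lem:basic}(ii) shows that $p$ has the required property. This completes the proof when $|\cV|=2$.
\item Otherwise $W=\{a,b\}$ with $b\sim y$, and join-irreducibility forces $a\not\sim b$ and $a\not\sim y$. Since $M_W$ is not amenable, $W$ is not dihedral, and so it is non-elementary. As $W\cap S(y)=\{b\}$, the two-vertex case shows that we may take $p=z_W$.
\end{itemize}

\noindent\textbf{Case 2: $|\cV|\ge4$.}
Let $P$ be a non-adjacent pair contained in a non-elementary set $U'\subsetneq\cV$. Then $0\ne z_P\le z_{U'}$, and $z_{U'}M_{U'}$ is a factor by induction. Thus $z_{U'}$ is the central support of $z_P$ in $M_{U'}$, and the two projections have the same central support in $M$.

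The union of two distinct non-adjacent pairs with a common vertex is a non-elementary triple, and the complement of $\cG$ is connected. It follows that all the projections $z_P$, and all the projections $z_{U'}$ with $U'\subsetneq\cV$ non-elementary, have one and the same central support $c$ in $M$. By Lemma~\ref{lem:mono}, $c\le z$.

Every vertex and every non-adjacent pair lies in a non-elementary triple $Q$, and $1-c\le1-z_Q$. By (i) for triples, the algebras $(1-c)M_v$ are finite-dimensional and commute with one another. Hence $(1-c)M$ is finite-dimensional. This gives $c=z$ and proves (i).

Next choose a join-irreducible set $U'$ with $|U'|=|\cV|-1$. It is non-elementary, and $S(U')=\varnothing$ because $\cV$ is join-irreducible. By the inductive hypothesis and Lemma~\ref{lem:full} with $q=1$, the algebra $cM=zM$ is a full factor. This proves (ii).

Finally, let $\Phi\colon\ip{M,e_W}\to zM$ be completely positive and $M$-bimodular, where $W=\cV\setminus\{y\}$. By (ii), $\Phi(1)=\lambda z$ for a scalar $\lambda$. Choose a non-elementary triple $Q$ containing $y$. Since $Q\cap W\subsetneq Q$, Case 1 and Lemma~\ref{lem:vanish}(i) give $\lambda z_Q=z_Q\Phi(1)z_Q=0$. Hence $\Phi=0$, which proves (iii).
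\end{proof}

\subsection{Proof of Corollary~\ref{C}}

A finite tensor product is a factor exactly when all its tensor factors are. The same is true of fullness: one direction is \cite[Corollary B]{HMV19}, and the other holds because a centralizing net in a tensor factor is centralizing in the product. So we may treat each component $C$ separately.

For singletons there is nothing to prove, and a dihedral set never gives a factor. If $C$ is non-elementary, then by Theorem~\ref{thm:main} the algebra $M_C$ is a factor if and only if it is full, if and only if it has no finite-dimensional summand.

For $x\in[0,1]^C$ let $\mathfrak K_U(x)$ be defined as $\mathfrak K_U$ was, with $x_v$ in place of $\kappa_v$, and call $x$ \emph{admissible} if $\mathfrak K_U(x)>0$ for all $U\subseteq C$. By \cite[Theorem B and the remark after it]{CJ25}, $M_C$ has a finite-dimensional summand exactly when one can choose a matrix summand of each $M_v$, with density $\rho_v$, so that $(1-\Tr(\rho_v^{-1})^{-1})_{v\in C}$ is admissible.

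By \cite[Theorem A]{CJ25}, $x$ is admissible exactly when the projections $1_{[x_v,1]}$ have nonzero infimum in the graph product of copies of $L^\infty[0,1]$. So admissibility is preserved when coordinates are decreased. The maximum defining $\kappa_v$ is attained, because $\Tr(\rho^{-1})^{-1}\le\Tr(\rho)$ and these weights are summable. If $M_v$ has no matrix summand, then $\mathfrak K_{\{v\}}=0$. Therefore $M_C$ has a finite-dimensional summand if and only if $(\kappa_v)_{v\in C}$ is admissible. \qed

\section{Type and modular invariants}\label{sec:type}

We now complete the proof of Theorem~\ref{B}. Let $\cV$ be non-elementary, and write $z=z_\cV$ and $M_c=zM$. The formulas for $T$ and $\tau$ are proved by induction on $|\cV|$. For $|\cV|\le3$ they follow from Theorem~\ref{thm:Ueda}, since $M$ is then a free product.

For $|\cV|\ge4$, fix $v\in\cV$ and a join-irreducible set $U\ni v$ with $|U|=|\cV|-1$, and put $N=z_UM_U$. Then $B(U)=U$ and $z_U\le z$, and by Theorem~\ref{thm:main} the projection $z_U$ satisfies \eqref{H}.

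\subsection{Proof of Theorem~\ref{B}(2)}

If all the $\sigma_t^{\varphi_w}$ are trivial, then so is $\sigma_t$, and $t\in T(M_c)$. Conversely, suppose that $\sigma_t=\Ad u^*$ on $M_c$ for a unitary $u\in M_c$. Then $u\Delta^{it}$ commutes with $M$, so Lemma~\ref{lem:gap} for a constant net gives $uz_U\in N$. Also $u$ commutes with $z_U$, because $\sigma_t(z_U)=z_U$. Thus $uz_U$ is a unitary of $N$ whose adjoint implements $\sigma_t|_N$. So $t\in T(N)$, and $\sigma_t^{\varphi_v}=\id$ by induction. As $v$ was arbitrary, the formula for $T(M_c)$ follows.

If all the states are traces, then $M_c$ is a diffuse finite factor. Otherwise $T(M_c)\ne\bR$, so $M_c$ is of type III. It is not of type $\mathrm{III}_0$, since such factors have nontrivial centralizing sequences \cite[Theorem 2.12]{Co74}. It is therefore of type $\mathrm{III}_1$ if $T(M_c)=\{0\}$, and of type $\mathrm{III}_\lambda$ with $0<\lambda<1$ if $T(M_c)=(2\pi/\log\lambda)\mathbb Z$. \qed

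\subsection{Proof of Theorem~\ref{B}(3)}

The two topologies being compared are pseudometrizable group topologies, so we only need to compare their null sequences. Recall that automorphisms converge if and only if their standard unitary implementations converge strongly. If $\sigma_{t_n}^{\varphi_w}\to\id$ for every $w$, then $\Delta^{it_n}\to1$ strongly, so $t_n\to0$ in $\tau(M_c)$.

Conversely, suppose that $t_n\to0$ in $\tau(M_c)$. We must show that $\sigma_{t_n}^{\varphi_v}\to\id$. This is trivial if $\varphi_v$ is a trace, so by part (2) we may assume that $N$ is of type III. Choose unitaries $u_n\in M_c$ with $\Ad u_n\circ\sigma_{t_n}\to\id$ in $\Aut(M_c)$. In terms of standard implementations, this says that
\begin{equation}\label{eq:twist}
\|u_n\Delta^{it_n}\xi-\xi u_n\|\to0\qquad\text{for all }\xi\in L^2(M_c).
\end{equation}
So $u_n\Delta^{it_n}-Ju_n^*J\to0$ strongly on $L^2(M)$, and therefore $[u_n\Delta^{it_n},a]\to0$ strongly for all $a\in M$. By Lemma~\ref{lem:gap}, the contractions $w_n=E_U(u_n)z_U\in N$ satisfy $\|w_n\|_\varphi\to\|z_U\|_\varphi$. Applying $e_U$ to \eqref{eq:twist} gives
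\begin{equation}\label{eq:twist2}
\|w_n\Delta^{it_n}\xi-\xi w_n\|\to0\qquad\text{for all }\xi\in L^2(N).
\end{equation}
Taking $\xi=\hat z_U$ shows that $\|w_n^*\|_\varphi\to\|z_U\|_\varphi$ as well. Hence $w_n^*w_n$ and $w_nw_n^*$ converge strongly to $z_U$. By Lemma~\ref{lem:unitary} there are unitaries $\tilde w_n\in N$ such that $d_n=\tilde w_n-w_n\to0$ $*$-strongly.

Then $\xi d_n\to0$ for all $\xi\in L^2(N)$. For the dense set of vectors $\xi=JaJ\hat z_U$ with $a\in N$, we also have
\[
\|d_n\Delta^{it_n}\xi\|=\|J\sigma_{t_n}(a)Jd_n\hat z_U\|\le\|a\|\,\|d_n\|_\varphi\to0.
\]
So \eqref{eq:twist2} holds with $\tilde w_n$ in place of $w_n$; that is, $\Ad\tilde w_n\circ\sigma_{t_n}\to\id$ in $\Aut(N)$. Thus $t_n\to0$ in $\tau(N)$, and $\sigma_{t_n}^{\varphi_v}\to\id$ by induction. This proves the formula for $\tau(M_c)$.

Now suppose that the $\varphi_v$ are almost periodic, and let $\Gamma$ be the countable group generated by the eigenvalues of the $\Delta_{\varphi_v}$. Then $\varphi|_{M_c}$ is almost periodic with point spectrum contained in $\Gamma$, so $\Lambda=\Sd(M_c)\subseteq\Gamma$. By \cite[Theorem 4.7]{Co74}, $\Lambda$ is a group and is the point spectrum of some almost periodic weight $\psi$ on $M_c$.

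If $\Lambda\ne\Gamma$, then some nontrivial character of $\Gamma$ is trivial on $\Lambda$. By Kronecker's theorem it is the pointwise limit of a sequence of characters $\gamma\mapsto\gamma^{it_n}$. Then $\sigma_{t_n}^\psi\to\id$, so $t_n\to0$ in $\tau(M_c)$. By the formula just proved, $\gamma^{it_n}\to1$ for all $\gamma\in\Gamma$, which is a contradiction.

Hence $\Sd(M_c)=\Gamma$, and this is also the point spectrum of the modular operator of $\varphi|_{M_c}$. By \cite[Lemma 4.8]{Co74}, the latter equality is equivalent to factoriality of the centralizer. \qed

\section{Relative amenability and intertwining}

Fix $V_1,V_2\subseteq\cV$. Let $V'$ be the union of those components of $V_1$ that are not contained in $V_2$, and let $V''=V_1\setminus V'$. Then $V''\subseteq V_2$ and $M_{V_1}=M_{V'}\ot M_{V''}$. For a component $C\subseteq V'$, let $a_C$ be the unit of the largest amenable direct summand of $M_C$, and put $a=\prod_{C\subseteq V'}a_C$.

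\begin{thm}\label{thm:local}
For a central projection $p$ of $M_{V_1}$, the following are equivalent:
\begin{enumerate}[(i)]
\item there is an $M_{V_1}$-bimodular completely positive map $\Phi\colon\ip{M,e_{V_2}}\to M_{V_1}$ with $\Phi(x)=pE_{V_1}(x)$ for all $x\in M$;
\item there is an $M_{V_1}$-bimodular completely positive map $\Phi\colon\ip{M,e_{V_2}}\to M_{V_1}$ with $\Phi(1)=p$;
\item $p\le a$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\implies$ (ii) is clear.

(ii) $\implies$ (iii): Let $C\subseteq V'$ be a component. We claim that $(1-a_C)M_C$ is strongly non-amenable relative to $M_{C\cap V_2}$. If $C$ is a singleton, then $C\cap V_2=\varnothing$ and Lemma~\ref{lem:basic}(ii) applies. If $C$ is dihedral, then $1-a_C=0$. If $C$ is non-elementary, then $1-a_C=z_C$ and Theorem~\ref{thm:main}(iii) applies. This proves the claim, and Lemma~\ref{lem:vanish}(i) gives $(1-a_C)p=0$.

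(iii) $\implies$ (i): This is the argument of \cite[Lemmas C.1 and C.3]{C+24}. For $T\in\ip{M,e_{V_2}}$, the operator $\Upsilon(T)=e_{V_1}Te_{V_1}$ on $L^2(M_{V_1})$ commutes with the right action of $M_{V''}$, so it belongs to $B(L^2(M_{V'}))\ot M_{V''}$. The map $\Upsilon$ is $M_{V_1}$-bimodular and restricts to $E_{V_1}$ on $M$.

The algebra $aM_{V'}$ is a tensor product of amenable algebras, so it is the range of a conditional expectation on $B(aL^2(M_{V'}))$. By the claim in the proof of \cite[Lemma C.3]{C+24}, there is then a conditional expectation
\[
\Psi\colon B(aL^2(M_{V'}))\ot M_{V''}\to aM_{V'}\ot M_{V''}=aM_{V_1}.
\]
Take $\Phi(T)=p\Psi(a\Upsilon(T)a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

By Theorem~\ref{thm:local} with $p=1$, relative amenability holds if and only if $M_C$ is amenable for every component $C\subseteq V'$. By Theorem~\ref{thm:main}, this means that each component of $V_1$ containing a vertex $v\notin V_2$ is either dihedral, or equal to $\{v\}$ with $M_v$ amenable. That is the content of conditions (1) and (2). \qed

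\subsection{Intertwining}

The next result removes \eqref{U} from \cite[Proposition 4.2]{C+24}. Here $\preceq_M$ is Popa's intertwining relation \cite[Section 2]{Po06}.

\begin{prop}\label{prop:intertwine}
Suppose that all the $\varphi_v$ are traces. Then $M_{V_1}\preceq_MM_{V_2}$ if and only if $M_C$ has a minimal projection for every component $C$ of $V_1$ not contained in $V_2$.
\end{prop}

\begin{proof}
If such minimal projections exist, their product $q$ satisfies $qM_{V_1}q=qM_{V''}$ and commutes with $M_{V''}\subseteq M_{V_2}$. So $M_{V_1}\preceq_MM_{V_2}$.

Conversely, suppose that $M_{V_1}\preceq_MM_{V_2}$ and that $M_C$ is diffuse for some component $C\subseteq V'$. By \cite[Section 2]{Po06}, there is a nonzero projection $f\in M_C'\cap\ip{M,e_{V_2}}$ of finite trace. After cutting $f$ by a central projection of $M_C$, we may assume that $\Tr(f\,\cdot\,)$ is dominated by a multiple of $\varphi$ on $M_C$. The formula $\varphi(\Phi(T)b)=\Tr(fTb)$, $b\in M_C$, then defines a nonzero normal $M_C$-bimodular completely positive map $\Phi\colon\ip{M,e_{V_2}}\to M_C$.

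If $C$ is non-elementary, this contradicts Theorem~\ref{thm:main}(iii) and Lemma~\ref{lem:vanish}(i), since $z_C=1$. Otherwise $M_Y$ is finite-dimensional for every $Y\subseteq C\cap V_2$, so $\ip{M_C,e_Y}$ is atomic. In the notation of the proof of Lemma~\ref{lem:vanish}, the normal maps $\Phi\circ\pi_Y$ then vanish by Lemma~\ref{lem:range}. So $\Phi(1)=0$, which is again a contradiction.
\end{proof}

\section{Infinite graphs}

In this section $\cG$ is infinite. The algebra $M$ is generated by the directed union of the $M_F$ with $F$ finite, and $E_W$ restricts to $E_{W\cap F}$ on $M_F$.

The proof of Proposition~\ref{prop:bimod} in \cite{C+24} rests on a factorization of words and on a formula for conditional expectations of reduced products \cite[Lemmas 3.12 and 3.17]{C+24}. For finite $U$, each instance of these involves only finitely many vertices. So Proposition~\ref{prop:bimod}, and with it Section~\ref{sec:sna}, remains valid for finite $U$ and arbitrary $W$.

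\subsection{Proof of Theorem~\ref{D}}

\noindent\textbf{Relative amenability.}
Suppose that there is a conditional expectation $\ip{M,e_{V_2}}\to M_{V_1}$. Lemmas~\ref{lem:basic}(ii) and \ref{lem:vanish}(i) with $U=\{v\}$ give condition (1) of Theorem~\ref{A}. If (2) failed, then $V_1$ would contain a non-elementary set $U\not\subseteq V_2$ with at most three vertices. Theorem~\ref{thm:main}(iii) and Lemma~\ref{lem:vanish}(i) would then give $z_U=0$, which is false.

Conversely, if (1) and (2) hold, then $M_{V'}$ is a possibly infinite tensor product of amenable algebras, and hence is amenable. The construction in the proof of Theorem~\ref{thm:local} applies with $p=a=1$.

\medskip
\noindent\textbf{The factor summand.}
Now let $\cV$ be join-irreducible. The finite non-elementary sets are cofinal among the finite subsets of $\cV$, and in this part $U$ and $U'$ range over them. The projections $z_U$ increase to a nonzero projection $z$. It commutes with every $M_U$ and so is central. Put $M_c=zM$ and $M_a=(1-z)M$.

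By Theorem~\ref{thm:main}(i), $M_a$ is generated by a directed union of finite-dimensional algebras, so it is amenable. The algebra $M_c$ is not amenable, since its corner $z_UMz_U$ has a conditional expectation onto $z_UM_U$.

Let $\widetilde M_U=M_U\rtimes_\sigma\bR\subseteq\widetilde M=M\rtimes_\sigma\bR$ be the continuous cores, with canonical unitaries $\lambda_t$ and conditional expectations $\widetilde E_U$ extending $E_U$. For a closed subgroup $H\le\bR$, let $L(H)=\{\lambda_t:t\in H\}''$. Put $T_U=\{t:\sigma_t|_{M_U}=\id\}$ and $T=\bigcap_UT_U$.

By Theorem~\ref{B}(2), the flow of weights of $z_UM_U$ is translation on $\bR/T_U^\perp$ (see \cite[Chapter XII]{Ta03}). The central unitaries $z_U\lambda_t$, $t\in T_U$, form a complete set of eigenfunctions of this flow, so the center of $z_U\widetilde M_U$ is $z_UL(T_U)$.

Let $x$ be central in $\widetilde M$. Then $\widetilde E_U(x)z_U=z_Uy_U$ for some $y_U\in L(T_U)$. For $U\subseteq U'$, multiply the identity for $U'$ by $z_U$ and apply $\widetilde E_U$ to get $z_Uy_U=z_Uy_{U'}$. The expectation onto $L(\bR)$ sends $z_U$ to $\varphi(z_U)>0$, so $y_U=y_{U'}$. The common value $y$ lies in $\bigcap_UL(T_U)=L(T)$, and passing to the limit in $U$ gives $xz=zy$.

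Since $L(T)$ is central, the center of $z\widetilde M$ is exactly $zL(T)$. Thus the flow of weights of $M_c$ is translation on $\bR/T^\perp$. It follows that $M_c$ is a factor, that it is not of type $\mathrm{III}_0$, and that $T(M_c)=T$. If $T=\bR$ then $\varphi$ is a trace, and otherwise $M_c$ is of type III.

\medskip
\noindent\textbf{Fullness.}
Suppose that $M_{S(U)}$ has a minimal projection for some finite $U$. Enlarging $U$ shrinks $S(U)$, so by Lemma~\ref{lem:mono} this remains true for all larger $U$. We may therefore take $U$ non-elementary. If $q$ is minimal in $M_{S(U)}$, then $0\ne z_Uq\le z$, so $z_Uq$ has central support $z$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:full}, $M_c$ is full.

Suppose instead that $M_{S(U)}$ is diffuse for every finite $U$. For a diffuse algebra with a faithful normal state, the centralizer of the ultrapower state is diffuse \cite[Section 2]{HU16}, and its elements are represented by sequences that asymptotically commute with the state \cite[Lemma 4.36]{AH14}. Lifting a unitary of state zero from this centralizer, we find for every pair $j=(U,\varepsilon)$ a contraction $x_j\in M_{S(U)}$ with
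\[
\|[x_j,\varphi]\|<\varepsilon,\qquad|\varphi(x_j)|<\varepsilon,\qquad\|x_j\|_\varphi>1-\varepsilon.
\]
The first norm is the same in $M_*$ as in $(M_{S(U)})_*$, because $\varphi=\varphi\circ E_{S(U)}$.

Let $F$ be finite and $b\in M_F$. Once $U\supseteq F$, the element $x_j$ commutes with $b$, so $[x_j,b\varphi]=b[x_j,\varphi]\to0$. The functionals $b\varphi$ are dense in $M_*$, so $(x_j)$ is centralizing in $M$, and $(zx_j)$ is centralizing in $M_c$. If $F$ is non-elementary and $U\supseteq F$, then for every scalar $\lambda$,
\[
\|(x_j-\lambda)z_F\|_\varphi^2=\varphi(z_F)\|x_j-\lambda\|_\varphi^2\ge\varphi(z_F)\big(\|x_j\|_\varphi^2-|\varphi(x_j)|^2\big).
\]
The right-hand side tends to $\varphi(z_F)>0$. So $M_c$ is not full. \qed

\begin{remark}
For an infinite graph, the fullness of $M_c$ can depend on the states. Let the complement of $\cG$ be an infinite path, and let $M_v=\bC p_v\oplus\bC(1-p_v)$. If $\varphi(p_v)=1/2$ for all $v$, then every $M_{S(U)}$ contains the diffuse algebra of a non-adjacent pair, so $M_c$ is not full. If $\sum_v\varphi(1-p_v)<1$, then $\bigwedge_{v\in S(U)}p_v$ is a minimal projection of $M_{S(U)}$, so $M_c$ is full.
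\end{remark}

\appendix

\section{Two approximation lemmas}

Both lemmas below use standard techniques. We include the proofs for completeness.

\begin{lem}\label{lem:nets}
In the setting of Theorem~\ref{thm:Ueda}, every centralizing net in $z_NN$ is asymptotically scalar.
\end{lem}

\begin{proof}
By \cite[Theorem 4.1]{Ue11a}, the diffuse summand of any such free product is a factor in which centralizing sequences are asymptotically scalar.

Let $\cP$ be the family of subalgebras $P=P_1*P_2\subseteq N$, where $P_k\subseteq N_k$ has separable predual, is globally invariant under $\sigma^{\psi_k}$, and has dimension at least $\min(3,\dim N_k)$. Each $P$ is the range of a $\psi$-preserving conditional expectation, and $\cP$ is closed under countable joins. By Kaplansky's density theorem, every countable subset of $N$ lies in a member of $\cP$.

By Lemma~\ref{lem:mono}, the projections $z_P$ increase with $P$ and are dominated by $z_N$. Their supremum is nonzero and central, so it equals $z_N$. Since $\psi(z_P)$ attains its supremum on $\cP$, there is $P_0\in\cP$ with $z_{P_0}=z_N$.

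Suppose that the lemma fails. Then there are $\varepsilon>0$ and a centralizing net of contractions in $z_NN$, each having $\psi$-value zero and $\|\cdot\|_\psi$-norm at least $\varepsilon$. Recursively choose terms $x_n$ of this net and algebras $P_n\in\cP$ containing $P_{n-1}$ and $x_n$, such that $\|[x_n,b\psi]\|\le1/n$ for all $b$ among the first $n$ terms of fixed $\|\cdot\|_\psi$-dense sequences in $P_0,\dots,P_{n-1}$.

Let $P=\bigvee_nP_n$. Then $z_P=z_N$, and the functionals $b\psi$ just used are dense in $P_*$. So $(x_n)$ is a centralizing sequence in $z_PP$ that is not asymptotically scalar, contrary to Ueda's theorem for $P$.
\end{proof}

\begin{lem}\label{lem:unitary}
Let $N$ be a type $\mathrm{III}$ factor with a faithful normal state $\psi$, and let $w_n\in N$ be contractions such that $w_n^*w_n\to1$ and $w_nw_n^*\to1$ strongly. Then there are unitaries $\tilde w_n\in N$ with $\tilde w_n-w_n\to0$ $*$-strongly.
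\end{lem}

\begin{proof}
We may assume that $w_n\ne0$. Let $w_n=s_n|w_n|$ be the polar decomposition. Then $s_n-w_n=s_n(1-|w_n|)$ and $(s_n-w_n)^*=s_n^*(1-|w_n^*|)$ tend to zero strongly.

Since $N$ is diffuse, there is a nonzero projection $g_n\le s_n^*s_n$ with $\psi(g_n)+\psi(s_ng_ns_n^*)\le1/n$. Put $r_n=s_n(1-g_n)$, so that $r_n-w_n\to0$ $*$-strongly. The projections $1-r_n^*r_n$ and $1-r_nr_n^*$ tend to zero strongly. They are nonzero, and hence equivalent. Adding to $r_n$ a partial isometry from the first to the second gives the required unitary.
\end{proof}

\end{document}
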